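\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tI}{\tilde I}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Jumping loci, flatness, restriction formula]
{Jumping loci, flatness, and equality in the restriction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan and Zhou proved that equality in the restriction formula on jumping numbers, for a submanifold of codimension $m$, forces the zero set of the related multiplier ideal to have dimension at least $m$. We raise this bound to $m+\dim B$, where $B$ is the set on which the restricted multiplier ideal fails to contain the given ideal, and we show that the zero set meets all nearby parallel fibres. For weights with analytic singularities the same holds for the jumping locus of every extension of the given ideal, and this characterizes equality. A counterexample in $\C^3$ shows that the characterization fails for general plurisubharmonic weights. As applications to complex singularity exponents, we prove that the zero set is flat over the normal directions, with reduced and weakly normal central fibre, and we give a sharp bound for its multiplicity.
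\end{abstract}

\maketitle

\section{Backgrounds and Motivations}

Restricting a plurisubharmonic function to a submanifold can only make it more singular. This consequence of the Ohsawa--Takegoshi theorem \cite{OT} is known as the restriction formula \cite{DEL,DK}. We study what happens when nothing is lost in the restriction.

\subsection{Organization of the paper}
The rest of this section recalls earlier work and poses three problems. Section \ref{s:main} states their solutions, and Section \ref{s:prep} collects the tools. The main theorem is proved in Section \ref{s:proof}. Section \ref{s:every} treats arbitrary extensions and contains the counterexample. The applications are proved in Section \ref{s:app}.

\subsection{Restriction formula and known equality conditions}
Let $n=k+m$ with $k,m\geq1$. Write $z=(x,t)\in\C^k\times\C^m$, $\pi(z)=t$ and $H=\{t=0\}$. Let $u$ be plurisubharmonic near the origin $o$, with $u|_H\not\equiv-\infty$. The multiplier ideal $\cI(u)$ consists of the holomorphic germs $F$ with $|F|^2e^{-2u}$ locally integrable. For an ideal $\mathfrak a$, let $|\mathfrak a|$ be the Euclidean norm of a finite system of generators. The jumping number is
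$$c_z^{\mathfrak a}(u)=\sup\{s\geq0: |\mathfrak a|^2e^{-2su}\text{ is integrable near }z\}.$$
For the unit ideal it is the complex singularity exponent $c_z(u)$. Ideals and analytic sets are germs at $o$ unless another point is named.

Fix an ideal $I\subseteq\cO_{H,o}$ with $c:=c_o^I(u|_H)<\infty$. An \emph{extension} of $I$ is an ideal $\tI\subseteq\cO_o$ with $\tI|_H=I$. Put
$$J=\cI(cu)_o,\qquad A=V(J).$$
The restriction formula states that $c\leq\sup_{\tI}c_o^{\tI}(u)$. We are concerned with the equality
\begin{equation}\label{e:eq}
c_o^I(u|_H)=\sup\{c_o^{\tI}(u):\tI|_H=I\}.
\end{equation}

\begin{Theorem}[{Guan--Zhou \cite[Theorem 2.1, Remark 2.1]{GZ}}]\label{t:GZ}
Equality \eqref{e:eq} implies $\dim_o\overline{A\setminus H}\geq m$.
\end{Theorem}

For $I=\cO_{H,o}$, equality \eqref{e:eq} reads $c_o(u|_H)=c_o(u)$. It is then known that $\dim_oA=m+\dim_o(A\cap H)$, and that $A$ is smooth and transversal to $H$ if $A\cap H$ is smooth; see \cite[Theorems 2.2, 2.3]{GZ}, \cite{Guan} and \cite{GZ20}. The case $k=1$ is in \cite{GZL}, and normal forms for $k=2,3$ are given in \cite{GL,Li}. The Bertini type theorems of \cite{MZ,Xia} concern a general fibre of $\pi$, whereas here the fibre is prescribed.

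\subsection{Problems about sharp equality conditions}
The formula $\dim_oA=m+\dim_o(A\cap H)$ is false for general $I$ \cite[Example 1]{GZ}. The reason is that $A$ may have components which have nothing to do with $I$. We therefore introduce
$$B=\Supp\frac{I+J|_H}{J|_H},\qquad
Z(\tI)=\Supp\frac{\tI+J}{J}=\{z:c_z^{\tI}(u)\leq c\}.$$
Then $B\subseteq A\cap H$ and $Z(\tI)=V(J:\tI)\subseteq A$. We call $Z(\tI)$ the \emph{jumping locus} of $\tI$. By the strong openness property \cite{GZopen},
\begin{equation}\label{e:equiv}
\eqref{e:eq}\iff I\not\subseteq J|_H\iff B\neq\emptyset\iff Z(\tI)\neq\emptyset\ \text{ for every extension }\tI.
\end{equation}
We say that a germ $Z$ \emph{meets all nearby fibres} if $\pi(Z\cap U)$ is a neighborhood of $0$ for every small neighborhood $U$ of $o$.

\begin{Problem}\label{p:1}
Assume \eqref{e:eq}. Is $\dim_oA\geq m+\dim_oB$? Does $A$ meet all nearby fibres?
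\end{Problem}

A statement about $A$ alone cannot characterize \eqref{e:eq}. The strongest form one could hope for in Theorem \ref{t:GZ} is the following.

\begin{Problem}\label{p:2}
Is \eqref{e:eq} equivalent to the condition that $\dim_oZ(\tI)\geq m$ for every extension $\tI$?
\end{Problem}

\begin{Problem}\label{p:3}
Assume $c_o(u|_H)=c_o(u)$. If $A\cap H$ is singular, is $\pi|_A$ still flat? How singular can $A$ be?
\end{Problem}

\section{Main results and applications}\label{s:main}

\subsection{Main theorem: the solution of Problem \ref{p:1}}

\begin{Theorem}[main theorem]\label{t:main}
Assume \eqref{e:eq}.

$(1)$ The set $A$ meets all nearby fibres, and $\dim_o\overline{A\setminus H}\geq m+\dim_oB$.

$(2)$ There is $\delta\in(0,1)$, depending only on $cu$ and $\pi$, with the following property. Call an extension $\tI$ \emph{admissible} if $|\tI|^2|t|^{1-2m}e^{-2(1-\delta)cu}$ is integrable near $o$. Admissible extensions exist. For each of them, for every $d\geq0$ and all $G_\alpha\in\tI$ $(|\alpha|=d)$,
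\begin{equation}\label{e:K}
\sum_{|\alpha|=d}t^\alpha G_\alpha\in J\quad\Longrightarrow\quad G_\alpha|_H\in J|_H\ \text{ for all }\alpha,
\end{equation}
and
\begin{equation}\label{e:dim}
\dim_o\overline{Z(\tI)\setminus H}\geq m+\dim_oB.
\end{equation}
\end{Theorem}

\begin{Remark}
Since $B\neq\emptyset$, this contains Theorem \ref{t:GZ}. Since $B\supseteq(A\cap H)\setminus V(I)$, it also contains \cite[Theorem 2.2]{GZ}, which assumes that the latter set has the same dimension as $A\cap H$.

Consider $u=2\log(|z_2|+|z_3|)+2\log(|z_1|+|z_4|)$ on $\C^4$, for which $\cI(u)=(z_2,z_3)(z_1,z_4)$. With $H=\{z_4=0\}$ and $I=(z_1)$ this is \cite[Example 1]{GZ}. Here $c=1$ and $B$ is a line, so our bound gives the exact value $\dim_oA=2$. With $H=\{z_4=z_2\}$ and $I=(z_2)$ we have $c=1$ and $B=\{o\}$, while every $Z(\tI)$ has dimension $2$. Thus \eqref{e:dim} cannot be turned into an equality.
\end{Remark}

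\subsection{Arbitrary extensions: the solution of Problem \ref{p:2}}
We say that $u$ has analytic singularities if $u=\lambda\log|\mathfrak a|+O(1)$ for an ideal $\mathfrak a$ and a real number $\lambda>0$.

\begin{Theorem}\label{t:every}
Suppose that $u$ has analytic singularities, or that $k=1$. The following are equivalent:
\begin{itemize}
\item[(i)] equality \eqref{e:eq} holds;
\item[(ii)] $\dim_oZ(\tI)\geq m$ for every extension $\tI$;
\item[(iii)] $Z(\tI)$ meets all nearby fibres for every extension $\tI$.
\end{itemize}
When they hold, every extension satisfies \eqref{e:K} and \eqref{e:dim}.
\end{Theorem}

For general weights the answer to Problem \ref{p:2} is negative, already in the first dimension that Theorem \ref{t:every} leaves open.

\begin{Theorem}\label{t:counter}
Let $(x,y,t)$ be the coordinates of $\C^3$, and let $H=\{t=0\}$, $I=(x^3)$ and $\tI=(x^3-ty)$. There is a plurisubharmonic function $u$ near $o$, with $e^u$ continuous, such that \eqref{e:eq} holds with $c=1$ and $c_o^{\tI}(u)=1$, but $Z(\tI)=\{o\}$.
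\end{Theorem}

Adding variables on which $u$ does not depend, we see that for all $k\geq2$ and $m\geq1$ the word ``admissible'' cannot be removed from Theorem \ref{t:main}(2). For general $u$ we have not decided whether the jumping locus of an admissible extension meets all nearby fibres.

\subsection{Applications of the main theorem: the solution of Problem \ref{p:3}}

\begin{Theorem}\label{t:lct}
Assume $c_o(u|_H)=c_o(u)=c<\infty$. Let $A'$ be $A$, or any nonempty union of its irreducible components, with the reduced structure. Let $I_{A'}$ be its ideal and $r=n-\dim_oA'$. Then:

$(1)$ $\pi|_{A'}:A'\to\C^m$ is flat at $o$;

$(2)$ the central fibre is reduced, i.e.\ $I_{A'}|_H=I_{A'\cap H}$, and both $A'$ and $A'\cap H$ are weakly normal at $o$;

$(3)$ $\mult_oA'\leq\binom kr$, and this bound is attained for all $1\leq r\leq k$ and $m\geq1$.
\end{Theorem}

Flatness gives the known dimension formula. A flat map with smooth fibre is a submersion, which gives the known transversality statement. The reducedness in (2) is implicit in the proof of \cite[Theorem 2.3]{GZ}. Weak normality comes from Proposition \ref{p:wn} below. That proposition answers in every dimension a question of Li \cite[Question 1.1]{Li}, who had settled the case of dimension three and the case of analytic singularities. The algebraic models for Theorem \ref{t:lct} are the theory of log canonical centers \cite{Am11,KK} and Helmke's multiplicity bound \cite{He}.

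\begin{Corollary}\label{c:sub}
Let $u,v$ be plurisubharmonic near $o\in\C^n$, neither identically $-\infty$, with $c_o(\max\{u,v\})=c_o(u)+c_o(v)=c<\infty$. Then $(z,w)\mapsto z-w$ is flat at $(o,o)$ on the reduced analytic set $\{c_z(u)+c_w(v)\leq c\}$. In particular, every small translate of $V(\cI(cv))$ meets $V(\cI(cu))$.
\end{Corollary}

\section{Some preparatory results}\label{s:prep}

\subsection{Extension, openness and vanishing}
We use the following known theorems, in which $\varphi$ is plurisubharmonic.

\smallskip
\textbf{(O)} \cite{GZopen} For small $\varepsilon>0$ we have $\cI(\varphi)=\cI((1+\varepsilon)\varphi)$ at $o$, and hence near $o$ by coherence.

\smallskip
\textbf{(E)} \cite{OT,Man,De00} If $f\in\cI(\varphi|_H)_o$ and $0\leq a<m$, there is a germ $F$ with $F|_H=f$ and $|F|^2|t|^{-2a}e^{-2\varphi}$ integrable near $o$. (The case $m=1$ is recalled in \cite[Theorem 3.2]{GZ}. The general case follows by applying it $m$ times with exponent $a/m$.)

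\smallskip
\textbf{(C)} \cite{DEL}, \cite[(14.3)]{De} If $\Psi$ is holomorphic, then $\cI(\varphi\circ\Psi)$ is contained in the ideal generated by the pull-back of $\cI(\varphi)$.

\smallskip
\textbf{(V)} \cite{De}, \cite[Corollary 1.5]{SM} If $\mu:Y\to U$ is a projective modification of complex manifolds and $\mathcal F=\cO(K_{Y/U})\otimes\cI(\varphi\circ\mu)$, then $\mu_*\mathcal F=\cI(\varphi)$ and $R^1\mu_*\mathcal F=0$.

\smallskip
\textbf{(Inj)} \cite[Theorem A(i)]{Mu}, after \cite{EV,Am14,Fu}. Let $\mu:Y\to U$ be a projective morphism of complex manifolds. Let $\Delta$ be a $\mathbb Q$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. Let $L$ be a divisor with $L\sim_{\mathbb Q}K_Y+\Delta$, and let $R$ be an effective divisor supported in $\Supp\Delta$. Then $R^i\mu_*\cO(L)\to R^i\mu_*\cO(L+R)$ is injective for all $i$.

\smallskip
For a holomorphic germ $\gamma:(\C,0)\to(\C^m,0)$, a subscript $\gamma$ denotes the pull-back of a function or an ideal by $(x,\tau)\mapsto(x,\gamma(\tau))$. We identify $\{\tau=0\}$ with $H$. Then $u_\gamma|_H=u|_H$, and (C) gives
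\begin{equation}\label{e:comp}
\cI(u_\gamma)_o|_H\subseteq\cI(u)_o|_H.
\end{equation}

\subsection{Division by the equation of a hyperplane}
In this subsection $v$ is plurisubharmonic near $o\in\C^k\times\C$, with coordinates $(x,\tau)$, and $H=\{\tau=0\}$. Call an integer $j\geq1$ \emph{suitable} for $v$ if
$$\cI(v)_o=\cI((1+1/j)v)_o\qquad\text{and}\qquad \cI(v)_o:\tau^\infty=\cI(v)_o:\tau^j.$$
By (O) and the Noetherian property, all large $j$ are suitable.

\begin{Lemma}\label{l:holder}
Let $j$ be suitable for $v$ and let $\delta=1/(2j^2)$. Suppose that $\tau^pG\in\cI(v)_o$ for some $p$, and that $|G|^2|\tau|^{-1}e^{-2(1-\delta)v}$ is integrable near $o$. Then $G\in\cI(v)_o$.
\end{Lemma}

\begin{proof}
We have $\tau^jG\in\cI((1+1/j)v)_o$. Apply H\"older's inequality to
$$|G|^2e^{-2v}=\big(|G|^2|\tau|^{-1}e^{-2(1-\delta)v}\big)^{\frac{2j}{2j+1}}\big(|\tau^jG|^2e^{-2(1+1/j)v}\big)^{\frac1{2j+1}}.\qedhere$$
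\end{proof}

Playing (E) against (O) in this way is the idea of \cite{GZ}, and case (a) below is their theorem for $m=1$. What matters for us is that $\delta$ depends neither on $G$ nor on $p$.

\begin{Proposition}\label{p:one}
Let $v|_H\not\equiv-\infty$, $G\in\cO_o$ and $g=G|_H$. Suppose that $c_o^g(v|_H)\geq1$ and that $\tau^pG\in\cI(v)_o$ for some $p$. Then $g\in\cI(v)_o|_H$ in each of the following cases:
\begin{itemize}
\item[(a)] $V(\cI(v))\subseteq H$;
\item[(b)] $k=1$;
\item[(c)] $v$ has analytic singularities.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Take $j$ and $\delta$ as in Lemma \ref{l:holder}. By (E), $g$ has an extension $G'$ with $|G'|^2|\tau|^{-1}e^{-2(1-\delta)v}$ integrable. By the Nullstellensatz a power of $\tau$ lies in $\cI(v)_o$. Hence $G'\in\cI(v)_o$ by the lemma.

(b) We use the theorems of Siu and Skoda on Lelong numbers (see \cite{De}). Let $\{b_i=0\}$ be the curve branches at $o$ of the analytic set $\{\nu(v,\cdot)\geq1\}$, and let $\nu_i$ be the generic Lelong numbers along them. Put $b=\prod b_i^{\lfloor\nu_i\rfloor}$. Then $v'=v-\log|b|$ is plurisubharmonic and $\cI(v)=b\,\cI(v')$. The Lelong numbers of $v'$ are less than $1$ away from $o$, so $V(\cI(v'))\subseteq\{o\}$.

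As $v|_H\not\equiv-\infty$, $\tau$ does not divide $b$. Therefore $G=bG'$ with $G'$ holomorphic. On the line $H$, the condition $c_o^g(v|_H)\geq1$ means $\ord_og+1\geq\nu(v|_H,o)$. Passing to $G'$ and $v'$ lowers both sides by $\ord_o(b|_H)$. Apply (a) to $G'$ and $v'$, and multiply by $b$.

(c) The argument follows the extension theorems of Ambro \cite{Am14}. Write $v=\lambda\log|\mathfrak a|+O(1)$. If $c_o^g(v|_H)>1$, use (E). Otherwise $\lambda$ is a jumping number of $\mathfrak a|_H$, so it is rational.

Let $\mu:Y\to U$ be a projective log resolution of $\tau\mathfrak a$. We shrink $U$ around $o$ whenever necessary. Write $\mathfrak a\cO_Y=\cO(-D)$. Let $\tH$ be the strict transform of $H$, and let $R$ be the reduced sum of the other components of $\mu^*H$. Put
$$\Theta=\lambda D+\mu^*H-\tH-K_{Y/U}=\sum a_EE,\qquad P=\sum p_EE,$$
where
$$p_E=\lceil a_E\rceil-1\ \text{ if }E\subseteq R,\qquad p_E=\lfloor a_E\rfloor\ \text{ otherwise}.$$
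The divisor $\tH$ does not occur in $\Theta$ or $P$. The divisor $\Theta-P$ has coefficients in $[0,1]$, and its support contains $R$.

Recall that $\cI(v)=\mu_*\cO(K_{Y/U}-\lfloor\lambda D\rfloor)$. For $E\subseteq R$ we have $p_E\geq a_E-1\geq\ord_E(\lambda D-K_{Y/U})$. For the other $E$ we have $p_E=\ord_E(\lfloor\lambda D\rfloor-K_{Y/U})$. Hence
\begin{equation}\label{e:P}
\mu_*\cO(-P)\subseteq\cI(v).
\end{equation}
Also, since $\tau^pG\in\cI(v)$, the function $G\circ\mu$ is a section of $\cO(-P+NR)$ for large $N$.

We claim that $g\circ\mu$ is a section of $\cO(-P)|_{\tH}$. Only the components $E'$ of $E\cap\tH$ with $E\subseteq R$ remain to be checked. By adjunction, $\Theta|_{\tH}=\lambda D|_{\tH}-K_{\tH/H}$. So $c_o^g(v|_H)\geq1$ gives $\ord_{E'}(g\circ\mu)\geq a_E-1$. The left side is an integer, and the claim follows.

Put $L=-P-\tH$. The bundle $\cO(-D)$ is generated by the generators of $\mathfrak a$. Choose $q>\lambda$ general members $M_1,\dots,M_q$ of the linear system they span. Since $\mu^*H\sim0$ and $K_U\sim0$,
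$$L=K_{Y/U}+(\Theta-P)-\lambda D-\mu^*H\ \sim_{\mathbb Q}\ K_Y+(\Theta-P)+\frac\lambda q\sum M_i.$$
By Bertini's theorem, (Inj) applies. Thus $R^1\mu_*\cO(L)\to R^1\mu_*\cO(L+NR)$ is injective. Now compare the sequences
$$0\to\cO(L+iR)\to\cO(-P+iR)\to\cO(-P+iR)|_{\tH}\to0\qquad(i=0,N).$$
The obstruction to lifting $g\circ\mu$ for $i=0$ lies in $R^1\mu_*\cO(L)_o$. Its image for $i=N$ vanishes, because $G\circ\mu$ is a lift. So the obstruction is zero, and \eqref{e:P} finishes the proof.
\end{proof}

\subsection{Curves which avoid the image of an analytic set}

\begin{Lemma}\label{l:curve}
Let $\mathfrak b\subsetneq\cO_o$ be an ideal such that $Z=V(\mathfrak b)$ does not meet all nearby fibres. Then there are a holomorphic germ $\gamma:(\C,0)\to(\C^m,0)$ and an integer $p$ such that
$$\tau^p\in\mathfrak b_\gamma,\qquad \tau^p\,(\cI(u)_o)_\gamma\subseteq\cI(u_\gamma)_o.$$
\end{Lemma}

\begin{proof}
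Choose a small closed ball $K$ about $o$ such that $T=\pi(Z\cap K)$ is not a neighborhood of $0$. The set $T$ is compact and subanalytic. By the curve selection lemma and the \L ojasiewicz inequality for subanalytic sets \cite{Hi,BM}, there are a real analytic arc $\gamma_0$ with $\gamma_0(0)=0$ and an integer $q\geq1$ such that $\operatorname{dist}(\gamma_0(s),T)\geq s^q$ for small $s>0$. Extend $\gamma_0$ holomorphically. For $w$ in the unit ball of $\C^m$, put $\gamma^w(\tau)=\gamma_0(\tau)+\tau^qw$.

For fixed $\tau\neq0$, the substitution $t=\gamma^w(\tau)$ has real Jacobian $|\tau|^{2mq}$. Let $\psi=|\cI(u)_o|^2e^{-2u}$, which is integrable near $o$. Then $|\tau|^{2mq}\psi(x,\gamma^w(\tau))$ is integrable in $(x,\tau,w)$ for $(x,\tau)$ near $o$. By Fubini's theorem some $\gamma=\gamma^w$ satisfies the second assertion for all $p\geq mq$.

If $V(\mathfrak b_\gamma)\not\subseteq\{\tau=0\}$, this set contains a curve $\sigma\mapsto(x(\sigma),\sigma^l)$ through $o$. Then $\gamma(\sigma^l)\in T$ for small real $\sigma>0$, contrary to the choice of $q$. The first assertion now follows from the Nullstellensatz.
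\end{proof}

\subsection{Weights of complex singularity exponent one}
The next lemma is known \cite[Proposition 3.2]{GZ}.

\begin{Lemma}\label{l:rad}
Let $c_o(v)=1$ and $\mathfrak c=\cI(v)_o$. Then $|\mathfrak c|^{2\eta}e^{-2v}$ is integrable near $o$ for every $\eta>0$, and $\mathfrak c$ is radical.
\end{Lemma}

\begin{proof}
We may assume $\eta<1$. Take $\varepsilon$ as in (O) and put $\varepsilon'=\eta\varepsilon/(1-\eta)$. Apply H\"older's inequality to $(|\mathfrak c|^2e^{-2(1+\varepsilon)v})^\eta(e^{-2(1-\varepsilon')v})^{1-\eta}$. If $F^p\in\mathfrak c$, then $|F|\leq C|\mathfrak c|^{1/p}$, so $F\in\mathfrak c$.
\end{proof}

The following proof adapts the cohomological argument used for algebraic pairs \cite{Am11}. It resolves the ideal $\cI(v)$, so no resolution of $v$ is needed.

\begin{Proposition}\label{p:wn}
If $v$ is plurisubharmonic and $c_o(v)=1$, then $X=V(\cI(v))$ is weakly normal at $o$.
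\end{Proposition}

\begin{proof}
Let $s$ be continuous on $X$ near $o$ and holomorphic on $X_{\rm reg}$. We must extend $s$ holomorphically. Let $\mu:Y\to U$ be a projective log resolution of $\cI(v)$, and let $E=\mu^{-1}(X)_{\rm red}$. Regard the sheaf $\mathcal F$ of (V), for $\varphi=v$, as a sheaf of meromorphic functions on $Y$. There is $\eta>0$ such that every local section of $\cO(-E)$ is $O(|\cI(v)|^\eta\circ\mu)$. By Lemma \ref{l:rad} and a change of variables, $\cO(-E)\subseteq\mathcal F$ after shrinking $U$.

A simple normal crossing divisor is weakly normal, so $s\circ\mu$ is holomorphic on $E$. Take local holomorphic extensions $s_i$ of it on an open cover of $Y$. Then $s_i-s_j$ is a section of $\cO(-E)\subseteq\mathcal F$. By (V), after shrinking $U$ and refining the cover, $s_i-s_j=g_i-g_j$ with sections $g_i$ of $\mathcal F$. The $s_i-g_i$ glue to a section of $\cO(K_{Y/U})$. This section is $S\circ\mu$ for a holomorphic function $S$ on $U$.

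Let $z\in X_{\rm reg}$, and let $\tilde s$ be a holomorphic extension of $s$ near $z$. Then $(S-\tilde s)\circ\mu=(s_i-\tilde s\circ\mu)-g_i$ is a section of $\mathcal F$ near $\mu^{-1}(z)$. So $S-\tilde s\in\cI(v)_z$, and $S(z)=s(z)$. By continuity $S|_X=s$.
\end{proof}

\section{Proof of Theorem \ref{t:main} (main theorem)}\label{s:proof}

Replacing $u$ by $cu$, we assume $c=1$.

\medskip
\emph{Step 1: the choice of $\delta$.}
Let $\mathbb S$ be the unit sphere of $\C^m$. For $\theta\in\mathbb S$, a subscript $\theta$ refers to the curve $\gamma(\tau)=\tau\theta$. For measurable $\psi\geq0$, polar coordinates in $t$ and Fubini's theorem give
\begin{equation}\label{e:polar}
\psi\in L^1\text{ near }o\ \Longrightarrow\ |\tau|^{2m-2}\psi_\theta\in L^1\text{ near }o\ \text{ for almost every }\theta.
\end{equation}
Let $\mathbb S_j$ be the set of $\theta$ such that $j$ is suitable for $u_\theta$. These countably many sets cover $\mathbb S$, so one of them is not a null set. (We do not need it to be measurable.) Fix such a $j$ and put $\delta=1/(2j^2)$.

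Since $I\subseteq\cI((1-\delta)u|_H)_o$, we can apply (E) with $a=m-\frac12$ to generators of $I$. This gives an admissible extension.

\medskip
\emph{Step 2: proof of \eqref{e:K}.}
Let $\tI$ be admissible, and let $\sum_{|\alpha|=d}t^\alpha G_\alpha\in J$ with $G_\alpha\in\tI$. Put
$$Q^\theta(x,\tau)=\sum_{|\alpha|=d}\theta^\alpha G_\alpha(x,\tau\theta).$$
By \eqref{e:polar}, for almost every $\theta$,
\begin{equation}\label{e:Q}
\tau^{m-1+d}Q^\theta\in\cI(u_\theta)_o.
\end{equation}
By \eqref{e:polar} and admissibility, $|Q^\theta|^2|\tau|^{-1}e^{-2(1-\delta)u_\theta}$ is also integrable near $o$ for almost every $\theta$. If in addition $\theta\in\mathbb S_j$, Lemma \ref{l:holder} gives $Q^\theta\in\cI(u_\theta)_o$. Then \eqref{e:comp} gives
\begin{equation}\label{e:lin}
\sum_{|\alpha|=d}\theta^\alpha\,G_\alpha|_H\in J|_H.
\end{equation}
So \eqref{e:lin} holds on a subset of $\mathbb S$ which is not null. No nonzero homogeneous polynomial vanishes on such a set. Hence the corresponding vectors $(\theta^\alpha)_{|\alpha|=d}$ span the whole space, and each $G_\alpha|_H$ lies in $J|_H$.

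\medskip
\emph{Step 3: for any extension, \eqref{e:K} implies \eqref{e:dim}.}
Let $\mathfrak t=(t_1,\dots,t_m)$ and $J'=J:\mathfrak t^\infty$. Multiplying by a power of $t_1$, we see that \eqref{e:K} remains true with $J'$ in place of $J$ on its left side. Put
$$M=(\tI+J')/J',\qquad N=(I+J|_H)/J|_H.$$
Then $\Supp M=V((J:\tI):\mathfrak t^\infty)=\overline{Z(\tI)\setminus H}$ and $\Supp N=B$. Define
$$\gr_{\mathfrak t}M=\bigoplus_{d\geq0}\mathfrak t^dM/\mathfrak t^{d+1}M\longrightarrow N[T_1,\dots,T_m],\qquad
\sum_{|\alpha|=d}t^\alpha G_\alpha\longmapsto\sum_{|\alpha|=d}[G_\alpha|_H]\,T^\alpha.$$
This map is well defined. Indeed, if $\sum t^\alpha G_\alpha\in\mathfrak t^{d+1}\tI+J'$, we can change the $G_\alpha$ by elements of $\mathfrak t\tI$ so that the sum lies in $J'$. This does not alter $G_\alpha|_H$, and \eqref{e:K} applies.

The map is $\cO_{H,o}[T]$-linear, and it is surjective because $\tI|_H=I$. Passing to the associated graded module preserves dimension \cite[Theorem 4.5.6]{BH}, and $N\neq0$ by \eqref{e:equiv}. Therefore
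$$\dim M=\dim\gr_{\mathfrak t}M\geq\dim N[T]=\dim N+m.$$
This proves (2). Since $Z(\tI)\subseteq A$, it also proves the inequality in (1).

\medskip
\emph{Step 4: $A$ meets all nearby fibres.}
Suppose not. Lemma \ref{l:curve} with $\mathfrak b=J$ gives a curve $\gamma$ with $\tau^{2p}\in\cI(u_\gamma)_o$. Proposition \ref{p:one}(a) and \eqref{e:comp} then give $I\subseteq\cI(u_\gamma)_o|_H\subseteq J|_H$. This contradicts \eqref{e:equiv}. \qed

\section{Proofs of the results on arbitrary extensions}\label{s:every}

\subsection{Proof of Theorem \ref{t:every}}
Again let $c=1$. By \eqref{e:equiv}, each of (ii) and (iii) implies (i). Assume (i), and let $\tI$ be any extension. For every curve $\gamma$, the weight $u_\gamma$ falls under case (b) or (c) of Proposition \ref{p:one}.

In Step 2 above, \eqref{e:Q} did not use admissibility. Moreover $Q^\theta|_H\in I$, so its jumping number for $u|_H$ is at least $1$. Proposition \ref{p:one} and \eqref{e:comp} give \eqref{e:lin} for almost every $\theta$. As before, \eqref{e:K} follows. Step 3 then gives \eqref{e:dim}, and hence (ii).

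Suppose that $Z(\tI)$ does not meet all nearby fibres. Apply Lemma \ref{l:curve} to $\mathfrak b=J:\tI$, which is a proper ideal by \eqref{e:equiv}. For every $G\in\tI$ we get $\tau^{2p}G_\gamma\in\tau^pJ_\gamma\subseteq\cI(u_\gamma)_o$. Proposition \ref{p:one} and \eqref{e:comp} give $I\subseteq J|_H$, contrary to (i). This proves (iii). \qed

\subsection{Proof of Theorem \ref{t:counter}}
We start from a homogeneous weight which is singular along four coplanar lines, and we bend these lines to second order.

\medskip
\emph{Step 1: construction.}
Let $h=x^4-t^4$ and $\Lambda=\{h=y=0\}\setminus\{o\}$. The set $\Lambda$ consists of four punctured lines and is disjoint from $H$. Choose $\C^*$-invariant open sets $W',W\subset\C^3\setminus H$ with $\Lambda\subset W'$ and $\overline{W'}\setminus\{o\}\subset W$. For $W$ small enough there is a smooth $\C^*$-invariant function $\chi$ on $\C^3\setminus\{o\}$ which equals $1$ on $W$ and vanishes near $H\setminus\{o\}$. Put
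$$\beta=\chi\,\frac{x^3}{t},\qquad\phi=\log\big(|h|^2+|y-\beta|^8\big).$$
The function $\beta$ is smooth on $\C^3\setminus\{o\}$ and homogeneous of degree $2$. It is holomorphic on $W$, so $\phi$ is plurisubharmonic there. For $\rho>0$,
\begin{equation}\label{e:scale}
\phi(\rho z)=8\log\rho+\Phi_\rho(z),\qquad\Phi_\rho=\log\big(|h|^2+|y-\rho\beta|^8\big).
\end{equation}

Let $\omega=i\partial\bar\partial|z|^2$. Near the compact set $\{|z|=1\}\setminus W'$, the function $\Phi_\rho(z)$ is smooth in $(\rho,z)$ for small $|\rho|$, and $\Phi_0$ is plurisubharmonic. So $i\partial\bar\partial\Phi_\rho\geq-C\rho\,\omega$ on this set. By \eqref{e:scale}, in a small punctured ball, $\phi$ is smooth outside $W'$ and satisfies $i\partial\bar\partial\phi\geq-C|z|^{-1}\omega$ there. On the other hand, $i\partial\bar\partial|z|\geq\frac14|z|^{-1}\omega$. Hence
$$u=\tfrac58\big(\phi+4C|z|\big)$$
is plurisubharmonic in a punctured ball. As $u\leq5\log|z|+O(1)$, it extends plurisubharmonically with $u(o)=-\infty$, and $e^u$ is continuous.

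\medskip
\emph{Step 2: behavior away from $o$.}
Let $F=x^3-ty$. Near $o$, the function $u$ is finite outside the union of four curves
$$\Gamma=\{(\zeta t,\zeta^3t^2,t):\zeta^4=1\}.$$
At a point $z\in\Gamma\setminus\{o\}$, the functions $\xi=h$, $\eta=y-x^3/t$ and $t$ are local coordinates. In them,
$$u=\tfrac58\log(|\xi|^2+|\eta|^8)+O(1),\qquad F=-t\eta.$$
For $s>4/5$, integrating $e^{-2su}$ in $\xi$ leaves a function comparable to $|\eta|^{8-10s}$. Therefore $c_z(u)=1$, the function $e^{-2u}$ is not integrable near $z$, and $c_z^F(u)=6/5$. In particular $c_z^F(u)>1$ for all $z\neq o$ near $o$.

\medskip
\emph{Step 3: equality holds.}
On $H$ we have $\beta=0$, so $u|_H=5\log|(x,y)|+O(1)$. Thus $c_o^I(u|_H)=(3+2)/5=1$.

Let $G\in\cI(u)_o$. Since $u\leq5\log|z|+O(1)$, the germ $G$ vanishes to order at least $3$ at $o$. By Step 2 it vanishes on $\Gamma$. If $G_3$ denotes its cubic part, then
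$$0=G(\zeta t,\zeta^3t^2,t)=t^3G_3(\zeta,0,1)+O(t^4)\qquad(\zeta^4=1).$$
So the polynomial $G_3(\cdot,0,1)$, of degree at most $3$, has four roots and is zero. In particular the monomial $x^3$ does not occur in $G$. Hence $x^3\notin\cI(u)_o|_H$, and \eqref{e:eq} holds by \eqref{e:equiv}. Also $F\notin\cI(u)_o$, so $Z(\tI)=\{o\}$.

\medskip
\emph{Step 4: $\tI$ attains the supremum.}
Fix $s<1$. Near $\Lambda$, on the shell $\frac12\leq|z|\leq1$, we have $\Phi_\rho=\log(|\xi|^2+|\eta|^8)$ in the coordinates $(\xi,\eta,t)=(h,\,y-\rho x^3/t,\,t)$, which depend smoothly on $\rho$. On the rest of the shell $\Phi_\rho$ is uniformly bounded for small $\rho$. By \eqref{e:scale},
$$\int_{\rho/2\leq|z|\leq\rho}e^{-2su}=O(\rho^{6-10s}).$$
Since $|F|=O(|z|^2)$, summing over dyadic shells shows that $|F|^2e^{-2su}$ is integrable near $o$. Thus $c_o^{\tI}(u)=1$. \qed

\section{Proofs of the applications of Theorem \ref{t:main}}\label{s:app}

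\subsection{Proof of Theorem \ref{t:lct}}
Let $c=1$. We first isolate $A'$ by the truncation of \cite{GZL,GZ}. By Lemma \ref{l:rad}, (O) and coherence, $I_A=\cI(u)=\cI((1+\varepsilon)u)$ near $o$. Put $u'=\max\{u,\varepsilon^{-1}\log|I_{A'}|\}$. Then
$$e^{-2u}\leq e^{-2u'}+|I_{A'}|^2e^{-2(1+\varepsilon)u}.$$
Near a point of $A'$ lying on no other component of $A$, the last term is integrable and the left side is not. Such points are dense in $A'$, and $u'$ is locally bounded off $A'$. So $V(\cI(u'))=A'$, and
$$1=c_o(u|_H)\leq c_o(u'|_H)\leq c_o(u')\leq1.$$
By Lemma \ref{l:rad}, $\cI(u')_o=I_{A'}$. We replace $u$ by $u'$, so that $A=A'$, $J=I_A$, and $u$ is locally bounded off $A$.

\medskip
(1) The only extension of $I=\cO_{H,o}$ is $\cO_o$, so it is admissible. Thus \eqref{e:K} holds for all $G_\alpha\in\cO_o$. As in Step 3 of Section \ref{s:proof}, this says that the natural surjection
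$$(\cO_{A,o}/\mathfrak t\,\cO_{A,o})[T_1,\dots,T_m]\longrightarrow\gr_{\mathfrak t}\cO_{A,o}$$
is injective. By the local criterion of flatness \cite[Theorem 22.3]{HM}, $\cO_{A,o}$ is flat over $\C\{t\}$.

\medskip
(2) The ideal $\cI(u|_H)_o$ is radical by Lemma \ref{l:rad}, and its zero set lies in $A\cap H$. Together with (E) this gives
$$I_{A\cap H}\subseteq\cI(u|_H)_o\subseteq J|_H\subseteq I_{A\cap H}.$$
So these ideals coincide. Now apply Proposition \ref{p:wn} to $u$ and to $u|_H$.

\medskip
(3) By (1), $d:=\dim_o(A\cap H)=k-r$. By Lemma \ref{l:rad} for $u|_H$, the function $|J|^{2/p}e^{-2u}$ is integrable on $H$ near $o$ for every integer $p\geq1$. Let $\Pi$ range over the $r$-dimensional linear subspaces of $H$. By unitary invariance and homogeneity, the average of $\int_\Pi|x|^{2d}\psi$ over $\Pi$ is a constant multiple of $\int_H\psi$, for any $\psi\geq0$. So we can choose $\Pi$ such that $o$ is isolated in $\Pi\cap A$ and $|x|^{2d}|J|^{2/p}e^{-2u}$ is integrable on $\Pi$ near $o$ for every $p$.

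By the Nullstellensatz, $|x|^p\leq C|J|$ on $\Pi$ for some $p$. Hence $|x|^{2d+2}e^{-2u}$ is integrable on $\Pi$ near $o$. If $\mathfrak m$ is the maximal ideal of $\cO_{\Pi,o}$, this and (E) give
$$\mathfrak m^{d+1}\subseteq\cI(u|_\Pi)_o\subseteq J|_\Pi.$$
The $n-r$ linear forms defining $\Pi$ in $\C^n$ are a system of parameters of $\cO_{A,o}$. The multiplicity is at most the colength of any parameter ideal, so
$$\mult_oA\leq\dim_\C\cO_{\Pi,o}/J|_\Pi\leq\dim_\C\cO_{\Pi,o}/\mathfrak m^{d+1}=\binom{r+d}r=\binom kr.$$

For sharpness, let $A_0\subset\C^k$ be the union of the $\binom kr$ coordinate subspaces of codimension $r$, and let
$$u(x,t)=\max\{\log|x_1\cdots x_k|,\ r\log|I_{A_0}|\}.$$
Then $c_o(u|_H)\geq1$, and $u$ is locally bounded off $A_0\times\C^m$. Near a general point of $\{x_1=\dots=x_r=0\}$ we have $u=r\log|(x_1,\dots,x_r)|+O(1)$, so $e^{-2u}$ is not integrable there. The same holds for the other subspaces. Thus $c_o(u|_H)=c_o(u)=1$ and $A=A_0\times\C^m$, which has multiplicity $\binom kr$. \qed

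\subsection{Proof of Corollary \ref{c:sub}}
Let $\varphi(z,w)=\max\{u(z),v(w)\}$. By \cite[Proposition 1.2]{GZ}, $c_{(z,w)}(\varphi)=c_z(u)+c_w(v)$. So the hypothesis says that restriction to the diagonal preserves the complex singularity exponent of $\varphi$. Apply Theorem \ref{t:lct}(1) with $t=z-w$. For the last assertion, the set in question meets all nearby fibres by Theorem \ref{t:main}(1), and it is contained in $V(\cI(cu))\times V(\cI(cv))$. \qed

\end{document}
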